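\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Cost and the Defect of Inner Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob and Wr\'obel proved that inner amenable groupoids have fixed price 1. We bound the cost of every principal extension of a groupoid with infinite orbits linearly in terms of how far a mean is from being conjugation invariant. For equivalence relations we obtain an exact formula for cost. For inner amenable action groupoids, and for groupoids with a diffuse central sequence, we extend fixed price 1 to all dimensions: every principal extension acts on a contractible complex whose simplices have arbitrarily small total measure.
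\end{abstract}

\maketitle

\section{Introduction}

The cost $C(R)$ of a p.m.p.\ equivalence relation $R$, which goes back to Levitt \cite{Le} and Gaboriau \cite{Ga00}, is the infimal measure of a generating set of arrows. Aperiodic relations have cost at least 1, and a groupoid has \emph{fixed price 1} if all of its principal extensions attain this bound. This has recently been proved for products of infinite groups \cite{Kh} and for groups satisfying a condition on product sets \cite{Sl}. On the other hand, the preprint \cite{OAI} constructs a group whose free actions do not all have the same cost.

Kida and Tucker-Drob \cite{KTD} call a discrete p.m.p.\ groupoid inner amenable if it carries a balanced, diffuse, conjugation invariant mean. Tucker-Drob and Wr\'obel \cite[Theorem 1.1]{TW} showed that such groupoids have fixed price 1. Their theorem contains Tucker-Drob's for inner amenable groups \cite{TD} and Kechris's for ergodic relations with a nontrivial central sequence \cite[Theorem 8.1]{Ke}. For groups, Uschold \cite{Us} has since studied torsion growth in degree one, and Tucker-Drob \cite{TD26} has shown that all $\ell^2$-Betti numbers vanish.

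Our first result removes the assumption of invariance. For a balanced diffuse mean $m$ on $\G$ and a partial bisection $\sigma$, let $\delta_m(\sigma)$ be the total variation distance by which conjugation by $\sigma$ moves $m$ (Definition \ref{def:defect}). Put
\[
\delta(\G):=\inf_{m,\,\Phi}\ \sum_{\sigma\in\Phi}\delta_m(\sigma),
\]
where $\Phi$ ranges over countable families of partial bisections generating $\G$. Inner amenable groupoids have $\delta(\G)=0$.

\begin{thm}\label{thm:cost}
Let $\G$ be a discrete p.m.p.\ groupoid whose orbits on the unit space are almost all infinite. Then every principal extension $R$ of $\G$ satisfies
\[
1\le C(R)\le 1+3\,\delta(\G).
\]
If $\G$ is itself principal, then
\[
C(\G)=1+\delta(\G).
\]
\end{thm}

For equivalence relations the estimate is therefore optimal, and the sufficient condition for cost 1 in \cite{TW} is replaced by a necessary and sufficient one. The formula is an analogue for conjugation of the isoperimetric formula for cost proved by Lyons, Pichot and Vassout \cite{LPV,PV}. The proof combines q-normality, which is also the basis of \cite{TD,TW}, with a counting argument on a minimal spanning forest in the sense of \cite{LPS}.

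Our second result strengthens the conclusion. Write $E^\sigma=\{(x,y):(\sigma x,\sigma y)\in E\}$, and let $\alpha_n(\Sigma)$ be the measure of the $n$-simplices of an $R$-complex $\Sigma$.

\begin{thm}\label{thm:higher}
Suppose that $\G$ is an inner amenable action groupoid, or that $\G$ has a diffuse central sequence. Let $R$ be any principal extension of $\G$.
\begin{enumerate}
\item There is a hyperfinite subrelation $E\le R$ such that $E^{\sigma_1}\cap\dots\cap E^{\sigma_n}$ is aperiodic for all $n$ and all $\sigma_1,\dots,\sigma_n\in[R]$.
\item For every $\eps>0$ there is a contractible $R$-complex $\Sigma$ with $\sum_{n\ge0}\alpha_n(\Sigma)<\eps$.
\end{enumerate}
In particular, $C(R)=1$ and all $L^2$-Betti numbers of $R$ vanish.
\end{thm}

This applies to every free action of every inner amenable group, so it contains the vanishing theorem of \cite{TD26}. It also applies to the relations in Kechris's theorem (Remark \ref{rem:kechris}). The intersection property in (1) was obtained in \cite[Theorem 4.1]{TW} for a subgroupoid containing a given nowhere amenable one; the point here is that $E$ is hyperfinite. Intersections of several conjugates were first related to higher $\ell^2$-Betti numbers by Bader, Furman and Sauer \cite{BFS}, and an algebraic counterpart of (2) for amenable groups appears in \cite{LLMSU}.

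An ergodic groupoid either has infinite orbits or has a finite unit space, and in the second case it is an action groupoid. Thus the two theorems together imply the theorem of \cite{TW} and strengthen it in each case. Two questions remain open. We do not know whether the constant 3 can be replaced by 1 in the presence of isotropy. Nor do we know whether Theorem \ref{thm:higher}, or even its consequence for higher $L^2$-Betti numbers, holds for every inner amenable groupoid.

\section{Preliminaries}

\subsection{Groupoids}

Throughout, $\G$ is a discrete p.m.p.\ groupoid with unit space $(Y,\nu)$, source and range maps $s,r$, and measure $\nu^1$ on arrows. We write $[\G]$ for the full group, $[[\G]]$ for the set of partial bisections, and $\G_A=s^{-1}(A)\cap r^{-1}(A)$. The \textbf{orbit} of $y\in Y$ is $r(s^{-1}(y))$. Null sets are discarded without comment.

A \textbf{principal extension} of $\G$ is a p.m.p.\ equivalence relation $R$ on $(X,\mu)$ with a homomorphism $R\to\G$ which is measure preserving on units and bijective on source fibers. We regard $(x,y)\in R$ as the arrow from $x$ to $y$. Each $\sigma\in[[\G]]$ acts on $X$ as an element of $[[R]]$, whose domain $\dom\sigma$ and range $\ran\sigma$ are the preimages of $s(\sigma)$ and $r(\sigma)$. Generating sets lift, so $C(R)\le C(\G)$ when $\G$ is principal.

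We use the following standard tools \cite{KM}. A locally finite Borel graph has a proper Borel coloring, with finitely many colors if the degrees are bounded. A Borel family of finite subsets of $R$-classes has a maximal disjoint Borel subfamily. An aperiodic countable Borel equivalence relation on a finite measure space has complete sections of arbitrarily small measure (the marker lemma).

\subsection{Means and Defects}

A \textbf{mean} on $\G$ is a state $m$ on $L^\infty(\G,\nu^1)$. It is \textbf{balanced} if $m(\G_A)=\nu(A)$ for all Borel $A\subseteq Y$, and \textbf{diffuse} if it vanishes on sets of finite measure. For $\sigma\in[[\G]]$, put $f^\sigma(g)=f(\sigma g\sigma^{-1})$ for $g\in\G_{s(\sigma)}$, and $f^\sigma(g)=0$ otherwise.

\begin{definition}\label{def:defect}
The \textbf{defect} of a balanced mean $m$ at $\sigma\in[[\G]]$ is
\[
\delta_m(\sigma)=\sup\{\,m(f^\sigma)-m(f)\ :\ 0\le f\le 1_{\G_{r(\sigma)}}\}.
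\]
The groupoid $\G$ is \textbf{inner amenable} if it has a balanced diffuse mean with $\delta_m(\sigma)=0$ for all $\sigma\in[\G]$.
\end{definition}

Replacing $f$ by $1_{\G_{r(\sigma)}}-f$ changes the sign of $m(f^\sigma)-m(f)$, so zero defect means invariance. Clearly $\delta_m(\sigma)\le\nu^1(\sigma)$. If $\sigma$ is a disjoint union of pieces $\sigma_i$, then adding test functions gives $\sum_i\delta_m(\sigma_i)\le\delta_m(\sigma)$. Hence \emph{subdividing a generating family does not increase its total defect}.

\begin{lemma}\label{lem:lift}
Let $m$ be a balanced diffuse mean on $\G$ and let $R$ be a principal extension. There is a mean $\tilde m$ on $R$ such that, for every $\sigma\in[[\G]]$:
\begin{enumerate}
\item $\tilde m\{(x,y):x\in B,\ y\in\dom\sigma\}=\mu(B)$ for all Borel $B\subseteq\dom\sigma$;
\item $\tilde m(D)=0$ whenever all sections $D_x=\{y:(x,y)\in D\}$ are finite;
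\item $\tilde m(f^\sigma)\le\tilde m(f)+\delta_m(\sigma)$ whenever $0\le f\le 1_{R_{\ran\sigma}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disintegrate $\mu=\int\mu_y\,d\nu(y)$. Put $(\mathbb Ef)(g)=\int f(x,gx)\,d\mu_{s(g)}(x)$ and $\tilde m=m\circ\mathbb E$. Since $g_*\mu_{s(g)}=\mu_{r(g)}$, we have $\mathbb E(f^\sigma)=(\mathbb Ef)^\sigma$, which gives (3).

As $m(\G_A)+m(\G_{Y\setminus A})=1$, the set $s^{-1}(A)\triangle r^{-1}(A)$ is $m$-null, and $m(u\circ s)=\int u\,d\nu$ for bounded $u$. Taking $A=s(\sigma)$ and $u(y)=\mu_y(B)$ gives (1).

The mean $m$ vanishes on bounded integrable functions, so $\tilde m$ vanishes on sets of finite measure. In (2), the part of $D$ over $\{x:|D_x|\le n\}$ is therefore $\tilde m$-null. By (1), applied to the unit bisection, the rest has mean at most $\mu\{x:|D_x|>n\}$, which tends to 0.
\end{proof}

\subsection{q-Normality and Cost}

For a subrelation $H\le R$, let $H\times H$ be the equivalence relation on the set $R$ which relates $(x,y)$ to $(x',y')$ when $xHx'$ and $yHy'$. It preserves $\mu^1$. Let $N(H)$ be the complement of the largest invariant set, modulo null sets, on which $H\times H$ is smooth. This set plays the role of a q-normalizer. It increases with $H$, and it is empty when $H$ has finite classes.

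Call $D\subseteq R$ \textbf{negligible over} $H$ if for every $\eps>0$ there is a set $A\subseteq R$ with $\mu^1(A)<\eps$ and $D\subseteq\langle H\cup A\rangle$.

\begin{lemma}\label{lem:qnormal}
Let $H\le R$ and $\sigma\in[[R]]$. Let $U$ be the set of $x\in\dom\sigma$ for which there are infinitely many $y\in\dom\sigma$ with $(x,y)\in N(H)$ and $(\sigma x,\sigma y)\in N(H)$. Then the graph of $\sigma|_U$ is negligible over $H$.
\end{lemma}

\begin{proof}
Let $D\subseteq N(H)$ have finite measure. The $H\times H$-classes which meet $D$ in a finite nonempty set form a smooth part of $N(H)$, hence a null set. So $H\times H$ is aperiodic on $D$. It thus has complete sections $A\subseteq D$ of arbitrarily small measure, and $D\subseteq\langle H\cup A\rangle$. Covering $N(H)$ by countably many such sets $D$, we see that $K=\langle H\cup N(H)\rangle$ is negligible over $H$.

For $x\in U$, the $K\times K$-class of $(x,\sigma x)$ meets the graph of $\sigma$ in an infinite set. This graph has finite measure, so the marker lemma shows in the same way that $\sigma|_U$ is negligible over $K$.
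\end{proof}

\section{A Spanning Forest Lemma for Groupoids}\label{sec:forest}

Fix a balanced diffuse mean $m$ on $\G$, a principal extension $R$, and a sequence $\sigma_1,\sigma_2,\dots$ in $[[\G]]$ generating $\G$. Let $H_i\le R$ be generated by $\sigma_1,\dots,\sigma_i$, with $H_0$ trivial.

For $x\in\dom\sigma_i$, let $e_i(x)$ be an edge from $x$ to $\sigma_ix$, said to have \textbf{index} $i$. Fix a Borel injection $u:X\to[0,1]$ and order the edges $e_i(x)$ lexicographically by $(i,u(x))$. Let $V_i$ be the set of $x\in\dom\sigma_i$ such that $x$ and $\sigma_ix$ are joined by a path, possibly empty, of edges preceding $e_i(x)$. Let $U_i$ be the set given by Lemma \ref{lem:qnormal} for $H_{i-1}$ and $\sigma_i$. Define
\[
F_i=\dom\sigma_i\setminus(U_i\cup V_i),\qquad F=\{e_i(x): i\ge1,\ x\in F_i\}.
\]

\begin{lemma}\label{lem:forest}
The graph $F$ is a forest, and $C(R)\le\sum_i\mu(F_i)$.
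\end{lemma}

\begin{proof}
The last edge $e_i(x)$ of any cycle has $x\in V_i$, so $F$ is a forest.

Let $V_{i,k}$ be the set of $x\in V_i$ having a witnessing path whose edges $e_i(z)$ of index $i$ all satisfy $u(z)\le u(x)-1/k$. These sets increase to $V_i$ as $k\to\infty$. Induction on $\lfloor ku(x)\rfloor$ shows that $H_i$ is generated by $H_{i-1}$ and the restriction of $\sigma_i$ to
\[
F_i\cup U_i\cup(V_i\setminus V_{i,k}).
\]
By Lemma \ref{lem:qnormal}, given $\eps>0$ there is therefore a set $A_i$ with $\mu^1(A_i)<\eps2^{-i}$ and $H_i\subseteq\langle H_{i-1}\cup\sigma_i|_{F_i}\cup A_i\rangle$. The sets $\sigma_i|_{F_i}\cup A_i$ together generate $R$.
\end{proof}

To estimate $\sum_i\mu(F_i)$ we lift $F$ to the space of arrows. Fix $J\ge1$. Let $\widetilde F$ be the graph with vertex set $R$ which has an edge of index $i$ from $(x,y)$ to $(\sigma_ix,\sigma_iy)$ whenever $i\le J$, $x\in F_i$ and $y\in\dom\sigma_i$. Each edge consists of an initial and a terminal half-edge. The projection $(x,y)\mapsto x$ sends distinct half-edges at a vertex to distinct half-edges of the forest $F$. Consequently, \emph{each component of $\widetilde F$ is a tree which projects injectively to $F$}.

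For $g\in R$, let $t(g)$ be the largest $t\le J$ with $g\notin N(H_t)$. The \textbf{cluster} of $g$ is its component in the graph formed by the edges of $\widetilde F$ of index at most $t(g)$. The cluster lies in a single $H_{t(g)}\times H_{t(g)}$-class, so $t$ is constant on it. Hence the clusters partition $R$. Since $H_t\times H_t$ is smooth off $N(H_t)$, we can choose a \textbf{root} in each cluster in a Borel way.

Consider an edge of index $i$.
\begin{itemize}
\item It is \textbf{inner} if $t\ge i$ at one of its ends. It then lies in a cluster.
\item Its half-edge at an end $g$ is \textbf{critical} if $t(g)=i-1$.
\item It is \textbf{exceptional} if it is not inner and has no critical half-edge.
\end{itemize}

\begin{lemma}\label{lem:charge}
Let $w_1,\dots,w_J$ and $\Lambda$ be positive numbers. Suppose that each half-edge of index $i$ is assigned a charge in $[0,w_i]$, in a Borel way, so that
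\begin{enumerate}
\item the two halves of each nonexceptional edge of index $i$ have total charge at least $w_i$;
\item the half-edges at each vertex have total charge at most $\Lambda$.
\end{enumerate}
Then
\[
\sum_{i\le J}w_i\bigl(\mu(F_i)-\delta_m(\sigma_i)\bigr)\le\Lambda.
\]
\end{lemma}

\begin{proof}
Let $a_i(g)$ and $b_i(g)$ be the charges of the initial and the terminal half-edge of index $i$ at $g$, with value 0 if the half-edge does not exist. The edges of index $i$ start at the points of
\[
D_i=\{(x,y):x\in F_i,\ y\in\dom\sigma_i\},
\]
and $\tilde m(D_i)=\mu(F_i)$ by Lemma \ref{lem:lift}(1).

Both ends of an exceptional edge of index $i$ lie in $N(H_{i-1})$. As $F_i\cap U_i=\varnothing$, for each $x$ only finitely many such edges start at points $(x,y)$. Their starting points form an $\tilde m$-null set by Lemma \ref{lem:lift}(2). On the rest of $D_i$ we have $a_i+b_i^{\sigma_i}\ge w_i$. Lemma \ref{lem:lift}(3) now gives
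\[
w_i\mu(F_i)\le\tilde m(a_i)+\tilde m(b_i^{\sigma_i})\le\tilde m(a_i+b_i)+w_i\delta_m(\sigma_i).
\]
Sum over $i\le J$ and use $\sum_i(a_i+b_i)\le\Lambda$.
\end{proof}

\section{Cost of Almost Inner Amenable Groupoids}

The inner edges can be charged with $\Lambda=1$ by orienting each cluster towards its root. It remains to subdivide the generators so finely that critical half-edges are sparse.

\begin{prop}\label{prop:principal}
Let $\G$ be principal, let $m$ be a balanced diffuse mean, and let $\Phi$ be a generating family. Then $C(\G)\le1+\sum_{\tau\in\Phi}\delta_m(\tau)$.
\end{prop}

\begin{proof}
Take $R=\G$, write $\Phi=\{\tau_1,\tau_2,\dots\}$, and fix an integer $L\ge1$. The graph defined by $\tau_1,\dots,\tau_l$ has bounded degree. We may therefore split $\tau_l$ into finitely many pieces so that distinct edges of a piece are at distance greater than $2L$ in this graph. List all the pieces, in order of $l$, as $\sigma_1,\sigma_2,\dots$, and apply Section \ref{sec:forest}.

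Two distinct critical half-edges in one cluster have the same index $i$. They lie over distinct edges of $F$. Indeed, the cluster projects injectively to $F$, and the two ends of an edge of $F$ are not joined by a path in $F$ of smaller indices. It follows that their vertices are at distance greater than $2L$ in the cluster.

Give charge 1 to each critical half-edge, and to the half of each inner edge farther from the root. Then make the following change for each vertex $z_0$ carrying a critical half-edge. Let $z_0,z_1,\dots,z_k$ be the path from $z_0$ towards the root, stopped after $L$ steps or at the root. On the edge between $z_{a-1}$ and $z_a$, put charge $a/L$ at $z_{a-1}$ and charge $1-a/L$ at $z_a$.

These paths are pairwise disjoint. The total charge is at most $1+1/L$ at $z_0$, equal to $(1-a/L)+(a+1)/L=1+1/L$ at $z_a$ for $0<a<k$, and at most 1 at every other vertex. Lemma \ref{lem:charge}, with all $w_i=1$, gives
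\[
\sum_{i\le J}\mu(F_i)\le1+\frac1L+\sum_{\tau\in\Phi}\delta_m(\tau).
\]
Let $J\to\infty$, apply Lemma \ref{lem:forest}, and let $L\to\infty$.
\end{proof}

When $\G$ has isotropy, an arrow may lift to many nearby edges, so this separation is not available. We use a weaker one.

\begin{lemma}\label{lem:base}
Suppose that $\G$ has infinite orbits, and let $\eta>0$. Every generating family $\Phi$ can be subdivided into a sequence $(\sigma_i)$ such that, for some $p$:
\begin{enumerate}
\item $\sigma_1,\dots,\sigma_p$ define a forest on $Y$ with finite components, and $\sum_{i\le p}\nu^1(\sigma_i)>1-\eta$;
\item for $i>p$, each of $s(\sigma_i)$ and $r(\sigma_i)$ meets every component of this forest at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L>2/\eta$. In the graph that $\Phi$ defines on $Y$, take a maximal disjoint Borel family of connected sets of size $L$, and a spanning tree in each. Their union meets every orbit. Join each remaining point to a neighbor closer to this union.

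The result is a forest whose components have at least $L$ points and are finite by mass transport. Its edges thus have measure at least $1-1/L$. Realize each edge by one arrow of a member of $\Phi$, and discard edges of measure less than $\eta/2$ so that only finitely many members are used. This gives (1).

Number the points of each component. Splitting what remains of $\Phi$ according to the numbers of the source and the range gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
The relation $R$ is aperiodic, so $C(R)\ge1$. For the upper bound, fix $m$, $\Phi$ and $\eta>0$. Apply Section \ref{sec:forest} to the sequence from Lemma \ref{lem:base}, with $J\ge p$.

The edges of index at most $p$ form a forest on $X$ whose components map bijectively to those of the forest on $Y$. So $H_p$ has finite classes and $N(H_p)=\varnothing$. It follows that $F_i=\dom\sigma_i$ for $i\le p$, and that $t\ge p$ everywhere.

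Call a component of the edges of $\widetilde F$ of index at most $p$ a \emph{block}. A block is a finite tree contained in a cluster, and it projects injectively to a component of the forest on $Y$. Its critical half-edges share a single index, which exceeds $p$. By Lemma \ref{lem:base}(2), a block therefore carries at most one critical initial half-edge and at most one critical terminal half-edge.

We add up three systems of charges.
\begin{enumerate}
\item Each inner edge has charge 1 on its half farther from the root of its cluster.
\item Mark in each block the vertex carrying a critical initial half-edge, or any vertex if there is none. That half-edge has charge 1, and each edge of the block has charge 1 on its half farther from the marked vertex.
\item The same as (2), with terminal half-edges in place of initial ones.
\end{enumerate}
Each system puts charge at most 1 at any vertex. Lemma \ref{lem:charge} applies with $\Lambda=3$, with $w_i=3$ for $i\le p$, and with $w_i=1$ for $i>p$. Hence
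\[
\sum_{i\le J}\mu(F_i)\le3-2\sum_{i\le p}\mu(F_i)+3\sum_i\delta_m(\sigma_i)\le1+2\eta+3\sum_{\tau\in\Phi}\delta_m(\tau).
\]
By Lemma \ref{lem:forest}, we conclude that $C(R)\le1+3\delta(\G)$.

Now let $\G$ be principal. Proposition \ref{prop:principal} gives $C(\G)\le1+\delta(\G)$. For the converse we may assume $C(\G)<\infty$. Apply Lemma \ref{lem:base} to a generating family of total measure less than $C(\G)+\eta$. Join the finite relation generated by $\sigma_1,\dots,\sigma_p$ with an aperiodic hyperfinite subrelation of $\G$ on one of its transversals. This gives an aperiodic hyperfinite $E\le\G$ containing $\sigma_1,\dots,\sigma_p$.

By Dye's theorem, $E$ is the product of a trivial relation with the relation of eventual equality on $\{0,1\}^\N$. The flips of the $n$-th coordinate have disjoint graphs, asymptotically preserve every Borel set, and asymptotically commute with every element of $[[E]]$. Let $m$ be a weak* cluster point of the probability measures on their graphs. Then $m$ is a balanced diffuse mean on $\G$ with $\delta_m(\sigma_i)=0$ for $i\le p$. Therefore
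\[
\delta(\G)\le\sum_{i>p}\nu^1(\sigma_i)\le C(\G)-1+2\eta.\qedhere
\]
\end{proof}

\section{Higher Cost of Inner Amenable Groupoids}

An \textbf{$R$-complex} is a Borel assignment $x\mapsto\Sigma_x$, constant on $R$-classes, of simplicial complexes with vertices in $[x]_R\times\N$. It is contractible if almost every $\Sigma_x$ is. The number $\alpha_n(\Sigma)$ is the integral over $x$ of the number of $n$-simplices whose least vertex, in a fixed Borel order, lies in $\{x\}\times\N$. For contractible $\Sigma$ one has $\beta_n^{(2)}(R)\le\alpha_n(\Sigma)$ \cite{Ga02}. Projecting the edges to $X$, and attaching each remaining point by one edge, gives $C(R)\le1+\alpha_1(\Sigma)$.

For $E\le R$ and a finite nonempty set $S\subseteq[R]$, put
\[
E_S=\bigcap_{\sigma\in S}E^\sigma,\qquad w(E)=\int\frac{d\mu(x)}{|[x]_E|}.
\]
Thus $w(E)=0$ exactly when $E$ is aperiodic, and for finite $E$ it is the measure of a transversal. Suppose $X=X_0\sqcup\dots\sqcup X_p$, and that $Q_1,\dots,Q_p$ are finite subrelations with $Q_i|_{X_i}\subseteq E$. Then $X_0$ together with transversals of the $Q_i|_{X_i}$ is a complete section for $E$, so
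\begin{equation}\label{eq:partition}
w(E)\le\mu(X_0)+w(Q_1)+\dots+w(Q_p).
\end{equation}

\begin{prop}\label{prop:local}
Let $R$ be the orbit relation of a countable group $\Gamma\le[R]$. Suppose that
\begin{equation}\label{eq:star}
\inf\{w(E_S):E\le R\text{ finite}\}=0\quad\text{for every finite nonempty }S\subseteq\Gamma.
\end{equation}
Then both conclusions of Theorem \ref{thm:higher} hold for $R$.
\end{prop}

\begin{proof}
We first show that the infimum in \eqref{eq:star} may be taken over relations containing a given finite relation $Q$. Let $f$ be a Borel selector for $Q$ and let $\eta>0$. Partition $X$ into $X_0,\dots,X_p$ so that $\mu(X_0)<\eta$ and each map $f\circ\sigma$, $\sigma\in S$, agrees with an element of $\Gamma$ on each $X_i$ with $i\ge1$. Let $S'$ be the finite set of these elements. Choose a finite $E'$ with $w(E'_{S'})<\eta/p$, and put
\[
E=\{(x,y):(f(x),f(y))\in E'\}.
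\]
Then $E$ is finite and contains $Q$, and $E'_{S'}|_{X_i}\subseteq E_S$ for $i\ge1$. By \eqref{eq:partition}, $w(E_S)<2\eta$.

Write $\Gamma=\{\gamma_0,\gamma_1,\dots\}$ and $S_k=\{\gamma_0,\dots,\gamma_k\}$. Given $\eps>0$, we obtain finite relations $E_0\subseteq E_1\subseteq\cdots$ with
\[
w((E_k)_{S_k})<\eps\,8^{-k-1}.
\]
Their union $E$ is hyperfinite. For any finite $S\subseteq[R]$, the partition argument above with $f$ the identity gives $w(E_S)\le\eta+p\,w((E_k)_{S'})$ for all $k$. Letting $k\to\infty$ and then $\eta\to0$ proves (1).

For (2), let the vertices of $\Sigma_x$ at level $k$ be the $E_k$-classes in $[x]_R$, identified with points of $[x]_R\times\{k\}$ by a selector. The simplices are the nonempty subsets of the sets
\[
D_k(y)=\{[\gamma y]_{E_k}:\gamma\in S_k\}\sqcup\{[\gamma y]_{E_{k+1}}:\gamma\in S_k\},\qquad y\in[x]_R,
\]
whose two parts lie at levels $k$ and $k+1$. The set $D_k(y)$ has at most $4^{k+1}$ subsets and depends only on the $(E_k)_{S_k}$-class of $y$. By mass transport,
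\[
\sum_n\alpha_n(\Sigma)\le\sum_k4^{k+1}w((E_k)_{S_k})<\eps.
\]

On the full subcomplex spanned by the levels $\ge k$, define $\pi_k$ by sending $[z]_{E_k}$ to $[z]_{E_{k+1}}$ and fixing the higher vertices. A simplex of this subcomplex with a vertex at level $k$ lies in some $D_k(y)$, and its image lies in the same $D_k(y)$. So $\pi_k$ is simplicial and contiguous to the identity.

Composing these maps, we can homotope any finite subcomplex of $\Sigma_x$ into level $l$, for every large $l$. The vertices of the image are classes $[z]_{E_l}$ with $z$ in a fixed finite set $Z\subseteq[x]_R$. For large $l$ we have $Z\subseteq S_lx$, so the image lies in the simplex $D_l(x)$. Hence $\Sigma_x$ is contractible.
\end{proof}

To produce finite subrelations we use the standard coupling by exponential clocks; see \cite{AS}.

\begin{lemma}\label{lem:clocks}
Let $(p_x)$ be a Borel family of finitely supported probability measures, with $p_x$ supported in $[x]_R$. For every finite $B\subseteq[R]$ and $\eta>0$ there is a finite $E\le R$ with
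\[
\sum_{b\in B}\mu\{x:(x,bx)\notin E\}\le\eta+\sum_{b\in B}\int\|p_x-p_{bx}\|_1\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Choose a Borel map $c:X\to\{1,\dots,q\}$ which is injective on $\supp p_x\cup\supp p_{bx}$ for all $b\in B$ and all $x$ outside a set of measure $\eta/|B|$. Let $\xi_1,\dots,\xi_q$ be independent standard exponential variables. Let $f(x)$ be the point $y$ minimizing $\xi_{c(y)}/p_x(y)$, with ties broken by a Borel order.

Take $x$ outside the excluded set, and write $p=p_x$ and $p'=p_{bx}$. For $y$ in both supports, the probability that $f(x)=f(bx)=y$ is
\[
\Bigl(\sum_z\max\Bigl\{\frac{p(z)}{p(y)},\frac{p'(z)}{p'(y)}\Bigr\}\Bigr)^{-1}\ge\frac{\min\{p(y),p'(y)\}}{\sum_z\max\{p(z),p'(z)\}}.
\]
Summing over $y$ shows that $f(x)=f(bx)$ with probability at least $1-\|p-p'\|_1$. By Fubini's theorem, for some value of $(\xi_i)$ the partition $E$ into fibers of $f$ satisfies the required inequality. These fibers are finite because $\int|f^{-1}(y)|\,d\mu(y)=1$.
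\end{proof}

The next lemma adapts the way Tucker-Drob \cite{TD} extracts amenable subgroups, or commuting nonamenable subgroups, from an invariant mean. We write $Z(H)$ for the centralizer of $H$ in $\Gamma$.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be an inner amenable group, let $S,T\subseteq\Gamma$ be finite, and let $k\ge1$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are distinct $g_1,\dots,g_k\in\Gamma$ such that $\langle s_1g_1s_1^{-1},\dots,s_kg_ks_k^{-1}\rangle$ is amenable for all $s_1,\dots,s_k\in S$.
\item[(b)] There are subgroups $H_1,\dots,H_k$ such that $H_i\cap\bigcap_{j>i}Z(t_j^{-1}H_jt_j)$ is nonamenable for all $i$ and all $t_{i+1},\dots,t_k\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterated integration against an atomless conjugation invariant mean gives a mean $m_k$ on $\Gamma^k$. It is invariant under conjugation in each coordinate separately, and almost every tuple has distinct entries. Let $D$ be the set of tuples generating a nonamenable group. If $m_k(D)=0$, then almost every tuple satisfies (a).

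Otherwise, $m_k$ restricts to a mean on $D$ invariant under diagonal conjugation. A group acting with an invariant mean and amenable stabilizers is amenable. So for each nonamenable $L\le\Gamma$, almost every tuple in $D$ has nonamenable centralizer in $L$.

Suppose that $H_1,\dots,H_{j-1}$ satisfy (b) with $j-1$ in place of $k$, and let $L$ range over the finitely many intersections occurring there. Choose a tuple in $D$ whose centralizer in each $tLt^{-1}$, $t\in T$, is nonamenable, and let $H_j$ be the group it generates. Then $H_1,\dots,H_j$ satisfy (b), and induction finishes the proof.
\end{proof}

A sequence $(T_n)$ in $[\G]$ is \textbf{central} if $\nu^1(T_n\sigma\triangle\sigma T_n)\to0$ for all $\sigma\in[\G]$. It is \textbf{diffuse} if $\nu^1(T_n\cap\sigma)\to0$ for all $\sigma\in[\G]$.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Proposition \ref{prop:local}, it suffices to verify \eqref{eq:star}.

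\emph{Action groupoids.} Let $\G=\Gamma\ltimes Y$. The mean on $\G$ pushes forward to an atomless conjugation invariant mean on $\Gamma$, and $R$ is the orbit relation of a free action of $\Gamma$. Fix $S$ and put $T=S^{-1}S$. Choose a Borel coloring $c:X\to\{1,\dots,q\}$ which is injective on every set $Tx$. Given $N\ge1$, partition $\{1,\dots,qN\}$ into sets $I_1,\dots,I_q$ of size $N$, and apply Lemma \ref{lem:group} with $k=qN$.

We claim that there are $N$-element sets $B(x)\subseteq\Gamma$, depending only on the function $t\mapsto c(tx)$ on $T$, such that each group
\[
A(y)=\bigl\langle\, s\,B(s^{-1}y)\,s^{-1}:s\in S\,\bigr\rangle
\]
is amenable. Note that the points $s^{-1}y$, $s\in S$, have distinct colors. So in case (a) we may take $B(x)=\{g_i:i\in I_{c(x)}\}$.

In case (b), let $t_j(x)$ be the unique $t\in T$ with $j\in I_{c(tx)}$, or the identity if there is none. Let $B(x)$ consist of distinct elements
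\[
b_i(x)\in H_i\cap\bigcap_{j>i}Z\bigl(t_j(x)^{-1}H_j\,t_j(x)\bigr),\qquad i\in I_{c(x)}.
\]
This is possible because these groups are infinite. Consider two generators $sb_i(x)s^{-1}$ and $s'b_j(x')s'^{-1}$ of $A(y)$, where $x=s^{-1}y$ and $x'=s'^{-1}y$. If $i=j$, then $c(x)=c(x')$, so the generators coincide. If $i<j$, then $t_j(x)=s'^{-1}s$. Hence $b_i(x)$ commutes with $s^{-1}s'b_j(x')s'^{-1}s$, and the two generators commute. Thus $A(y)$ is abelian, and the claim follows.

Let $\eta>0$. Only finitely many groups $A=A(y)$ and sets $B(x)$ occur. For each such $A$, apply Lemma \ref{lem:clocks} to the uniform measures on the sets $Ky$, where $K$ is a right F\o lner set of $A$. We obtain a finite relation $E(A)$ such that, for all $y$ outside a set of measure $\eta$, we have $(y,ay)\in E(A)$ for every $a\in A$ of the form $sbs^{-1}$ with $s\in S$ and $b\in\bigcup_xB(x)$. Define a finite relation
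\[
E=\{(y,y'):A(y)=A(y')\text{ and }(y,y')\in E(A(y))\}.
\]

Partition $X$ according to the function $t\mapsto c(tx)$ on $T^2$. There are at most $p=q^{|T^2|}$ pieces, and $p$ does not depend on $N$. On a given piece, the set $B=B(x)$ and the groups $A_s=A(sx)$, $s\in S$, are constant, and $sBs^{-1}\subseteq A_s$. The finite relation $Q=\bigcap_{s\in S}E(A_s)^s$, restricted to this piece, is contained in $E_S$.

For all $x\in X$ outside a set of measure $|S|\eta$, we have
\[
(sx,sbx)=(sx,(sbs^{-1})sx)\in E(A_s)\qquad(s\in S,\ b\in B).
\]
For such $x$ the class $[x]_Q$ contains the $N$ points of $Bx$. So $w(Q)\le1/N+|S|\eta$, and \eqref{eq:partition} gives $w(E_S)\le p(1/N+|S|\eta)$. This proves \eqref{eq:star}.

\emph{Central sequences.} Let $\Gamma\le[\G]$ be a countable group covering $\G$, acting on $X$. Fix a finite $S\subseteq\Gamma$, integers $k,L\ge1$, and $\eta>0$. Choose terms of the sequence one after another, and call them $T_1,\dots,T_k$. We can arrange that, outside a set of measure $\eta$, the points $T_1x,\dots,T_kx$ are distinct and each $T_i$ commutes at $x$ with every $T_j$ and every $\sigma\in S$.

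Let $p_x$ be the law of $T_1^{j_1}\cdots T_k^{j_k}x$, where the exponents are independent and uniform in $\{0,\dots,L-1\}$. Moving one factor $T_i$ into place takes at most $kL$ interchanges, so
\[
\int\|p_x-p_{T_ix}\|_1\,d\mu(x)\le\frac2L+2kL\eta.
\]
Take $L$ large and then $\eta$ small. Lemma \ref{lem:clocks} gives a finite $E$ containing $(y,T_iy)$ for all $i$ and all $y$ outside an arbitrarily small set. Outside an arbitrarily small set of $x$, we then have $(\sigma x,\sigma T_ix)=(\sigma x,T_i\sigma x)\in E$ for all $\sigma\in S$ and all $i$, and so $|[x]_{E_S}|\ge k$. Thus the infimum in \eqref{eq:star} is at most $1/k$, and $k$ is arbitrary.
\end{proof}

\begin{rem}\label{rem:kechris}
Let $R$ be ergodic on a nonatomic space, with a central sequence $(T_n)$ such that $\mu(\supp T_n)\to a>0$. This is the setting of Kechris's theorem. Then $R$ has a diffuse central sequence.

Indeed, every Borel set is the support of an element of $[R]$, so a central sequence asymptotically preserves every Borel set. It follows that $\mu\{x:T_nx=\sigma x\ne x\}\to0$ for each $\sigma\in[R]$. The supports of the $T_n$ are asymptotically invariant, so by ergodicity they are asymptotically independent of any fixed set. Hence, if $k(n)$ grows fast enough, $(T_nT_{k(n)})$ is a central sequence whose supports have measure tending to $2a-a^2$. Repeating this step and diagonalizing gives a central sequence whose supports have measure tending to 1, and such a sequence is diffuse.
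\end{rem}

\end{document}
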